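\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Alg}{\mathsf{Alg}}
\DeclareMathOperator{\Lat}{\mathsf{Lat}}
\DeclareMathOperator{\Hyplat}{\mathsf{HypLat}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Spectral Analysis of Direct Sums of Riemann--Liouville Operators
with Arbitrary Complex Orders and Matrix Coefficients in Sobolev Spaces}
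\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J_k^\alpha$ be the Riemann--Liouville operator on $W_p^k[0,1]$. We study
$A=\bigoplus_{j=1}^nJ_{k_j}^{\alpha_j}\otimes B_j$, where the complex orders
$\alpha_j$ with positive real parts, the indices $k_j\ge0$ and the nonsingular
matrices $B_j$ are restricted only by the boundedness of $A$. We find all
invariant subspaces of $A$ and give a determinantal test for membership in the
invariant subspace generated by a given set. We also describe $\{A\}'$,
$\{A\}''$, $\Alg A$, $\Hyplat A$ and the cyclic subspaces, compute the spectral
multiplicity, and classify these operators up to similarity and quasisimilarity.
Domanov and Malamud treated one real order and scalar coefficients, and obtained
$\Lat A$ when the coefficients have distinct arguments.
\end{abstract}

\section{Introduction}

The invariant subspaces of the Riemann--Liouville operator
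\[
(J^\alpha f)(x)=\int_0^x\frac{(x-y)^{\alpha-1}}{\Gamma(\alpha)}f(y)\,dy,
\qquad \alpha>0,
\]
on $L_p[0,1]$ form one continuous chain (see \cite{GK}). Sarason \cite{S} proved
that on $L_2[0,1]$ the commutant of $J=J^1$ is the weakly closed algebra
generated by $J$. In a Sobolev space the lattice of $J$ acquires a discrete
part, as Tsekanovskii \cite{T} discovered. A single complex power $J_k^\alpha$
on $W_p^k[0,1]$ was analysed in \cite{DM1}.

Malamud \cite{M} studied the sums $\bigoplus\lambda_jJ^\alpha$, $\alpha>0$, in
$L_p$. He showed that their lattices split exactly when the $\lambda_j$ have
distinct arguments, and described the cyclic subspaces by convolution
determinants. Special cases of the splitting are due to Hill \cite{H} and to
Osilenker and Shulman \cite{OS}. Following the papers \cite{D1,DM2,D2}, Domanov
and Malamud \cite{DM} developed this theory in Sobolev spaces. Their paper is our
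point of comparison. It has four restrictions:
\begin{itemize}
\item[(a)] all summands have the same real order $\alpha$;
\item[(b)] the matrix coefficient is diagonal;
\item[(c)] the invariant subspaces in $\bigoplus W_p^{k_j}$ are described only
for distinct $\arg\lambda_j$;
\item[(d)] the algebras and the hyperinvariant subspaces are described only for
equal $k_j$.
\end{itemize}

Here we remove all four. Let $1\le p<\infty$ and
\begin{equation}\label{A}
A=\bigoplus_{j=1}^nJ_{k_j}^{\alpha_j}\otimes B_j\quad\text{on}\quad
\bigoplus_{j=1}^nW_p^{k_j}[0,1]\otimes\C^{n_j}.
\end{equation}
We assume that $\det B_j\ne0$, that $\re\alpha_j>0$, and that either
$\alpha_j$ is an integer or $\re\alpha_j>k_j-1/p$. The last condition says that
$J^{\alpha_j}$ is bounded on $W_p^{k_j}$. Without loss of generality each $B_j$
is a Jordan cell, with eigenvalue $\lambda_j$.

The role of equal arguments is taken by the equivalence relation
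\begin{equation}\label{sim}
i\sim j\iff\alpha_i=\alpha_j\ \text{ and }\
\lambda_i/\lambda_j=a^{\alpha_j}\text{ for some }a>0 .
\end{equation}
We denote its classes by $\tau$ and put $d_\tau=\sum_{j\in\tau}n_j$. Let $\pi$
send a function to its Taylor data at $0$, and let $\widehat A$ be the nilpotent
matrix that $A$ induces on these data. Our main result (Theorem \ref{lat}) is
that the invariant subspaces of $A$ are exactly the intersections
\[
\pi^{-1}(V)\cap\bigoplus_\tau X_\tau(\Theta_\tau),\qquad V\in\Lat\widehat A,
\]
where $X_\tau(\Theta_\tau)$ is defined by an inner $d_\tau\times d_\tau$ matrix
function. We also prove that
\begin{gather*}
\Alg A=\{R\in\{A\}'':\widehat R\text{ is a polynomial in }\widehat A\},\\
\mu_A=\disc A=\max\Bigl\{\sum_jn_jm_j,\ \max_\tau d_\tau\Bigr\},\qquad
m_j:=\min\{k_j,\lceil\re\alpha_j\rceil\},
\end{gather*}
and that the list $(k_j,\alpha_j,B_j)$ is a complete similarity invariant. For
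example, $J^{1+i}\oplus2J^{1+i}$ is cyclic on $L_p\oplus L_p$ although its
coefficients have equal arguments. The operator $J^{1+i}\oplus2^{1+i}J^{1+i}$ is
not cyclic although they do not.

As in the known description of $\{J\}'$ on $L_p$, our description of the
commutant retains boundedness of a convolution-type operator as a condition. We
make this condition explicit for scalar summands with $k_j\ge1$, and for the
double commutant whenever $k_j\ge1$.

The separation into discrete and continuous parts comes from \cite{T,DM1,DM}, the
convolution determinants from \cite{M}, and the use of inner functions from
\cite{S}. There are two further ingredients. A differential operator straightens
the Jordan cells (Section \ref{prel}). A uniqueness theorem separates
inequivalent summands (Section \ref{approx}); it is proved by a local argument in
the spirit of Fabry's gap theorem. Section \ref{main} contains the spectral
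analysis of $A$.

\subsection{Notations and agreements}
\begin{enumerate}
\item $\Lat A$ and $\Hyplat A$ are the lattices of closed invariant and
hyperinvariant subspaces. $\Alg A$ is the weakly closed unital algebra generated
by $A$.
\item $[F]$ is the smallest closed $A$-invariant subspace containing $F$. The set
$F$ is cyclic if $[F]$ is the whole space, and $\mu_A$ is the least dimension of
a cyclic subspace. $\disc A$ is the supremum, over cyclic subspaces $E$, of the
least dimension of a cyclic subspace of $E$.
\item $W_p^0=L_p$ and $W_{p,0}^k=J^kL_p$. Since $J^k$ commutes with $J^\alpha$,
summands acting in $W_{p,0}^k$ are covered by the case $k_j=0$.
\item $\partial=d/dx$, $e_\beta(x)=x^{\beta-1}/\Gamma(\beta)$, and $e_0$ is the
Dirac mass. Thus $J^\beta f=e_\beta*f$.
\item $D_y$ is right translation by $y\ge0$, and $a_+=\max\{a,0\}$.
\end{enumerate}

\section{Preliminaries}\label{prel}
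\subsection{A normal form of the operator $A$}

Put $\ell_j=|\lambda_j|^{1/\re\alpha_j}$ and
$\omega_j=\lambda_j\ell_j^{-\alpha_j}$, so that $|\omega_j|=1$. Let $N_j$ be the
nilpotent Jordan cell of order $n_j$. The matrix $B_j$ is similar to
$\lambda_je^{\alpha_jN_j}$. After the substitutions $f(x)\mapsto f(x/\ell_j)$ we
may therefore assume, and do so throughout, that
\[
A=\bigoplus_j\omega_jJ^{\alpha_j}\otimes e^{\alpha_jN_j}\quad\text{on}\quad
X=\bigoplus_jX_j,\quad X_j=W_p^{k_j}[0,\ell_j]\otimes\C^{n_j}.
\]
Now $i\sim j$ means $(\alpha_i,\omega_i)=(\alpha_j,\omega_j)$. We write
$(\alpha_\tau,\omega_\tau)$ for this common pair, $P_\tau$ for the projection
onto $X_\tau=\bigoplus_{j\in\tau}X_j$, and $f_\tau=P_\tau f$. Put
\[
X_0=\bigoplus_jW_{p,0}^{k_j}[0,\ell_j]\otimes\C^{n_j},\qquad
L=\max_j\ell_j,\qquad q=\max_jn_j.
\]

Functions are extended by zero to $x<0$. Let $\cD_\ell$ be the convolution
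algebra of distributions on $(-\infty,\ell)$ of the form $\partial^mg$ with
$g\in L_1[0,\ell]$. Put $\cD=\cD_L$. Let $\cF\subset\cD$ be the ideal of
functions in $C^\infty[0,L]$ all of whose derivatives vanish at $0$. Elements of
$\cD$ act on shorter intervals by restriction. The operator $J$ is a bijection of
$\cD$ and of $\cF$, with inverse $\partial$. If $\phi*u=0$ for all $\phi\in\cF$,
then $u=0$.

The operator $\theta u=\partial(xu)$ maps $W_p^{k+1}$ boundedly into $W_p^k$, and
\[
\theta(u*v)=\theta u*v+u*\theta v,\qquad\theta e_\beta=\beta e_\beta,\qquad
J^m\theta=(\theta-m)J^m .
\]
Put $S_j=e^{N_j\theta}$ and $S=\bigoplus S_j$. These are polynomials in $\theta$
of degree less than $q$, and they are invertible on distributions. For
$u\in\cD$ put
\[
\Phi_j(u)f=S_j(u*S_j^{-1}f)=(e^{N_j\theta}u)*f,\qquad
\Phi_\tau(u)=\bigoplus_{j\in\tau}\Phi_j(u),\qquad\Phi=\sum_\tau\Phi_\tau ,
\]
where $\Phi_\tau(u)$ is zero on the other summands. These maps take convolutions
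to products, and
\begin{equation}\label{powers}
A^m=\sum_\tau\Phi_\tau(\omega_\tau^me_{\alpha_\tau m}),\qquad
T:=\Phi(e_1)=\bigoplus_jJ\otimes e^{N_j}.
\end{equation}
A polynomial in $\theta$ of degree less than $q$ is a combination of the
operators $x^s\partial^s$, $s<q$. Hence there are constant matrices $c_s$ such
that
\begin{equation}\label{Q}
Q:=J^qS^{-1}=\sum_{s<q}c_sx^sJ^{q-s}.
\end{equation}
In particular, $Q$ maps $X$ boundedly into the continuous functions.

\begin{lemma}\label{unit}
For $\phi\in\cF$ the operator $\Phi(\phi)$ maps $X$ boundedly into $X_0$. There
are $\phi_\eps\in\cF$ such that $\Phi(\phi_\eps)f\to f$ as $\eps\to0$ for every
$f\in X_0$.
\end{lemma}
\begin{proof}
The entries of $e^{N_j\theta}\phi$ lie in $\cF$, which gives the first claim.
Take $\phi\in C_c^\infty(0,1)$ with integral $1$ and put
$\phi_\eps=\eps^{-1}\phi(\cdot/\eps)$. Then
$e^{N_j\theta}\phi_\eps=\eps^{-1}w(\cdot/\eps)$ with $w=e^{N_j\theta}\phi$. Since
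$\int\theta\psi=0$ for compactly supported $\psi$, we have $\int w=I$. So these
kernels form an approximate identity on $L_p$, and hence on $J^{k_j}L_p$.
\end{proof}

Put $\widehat X=\bigoplus_j(\C[t]/t^{k_j})\otimes\C^{n_j}$. Define a surjection
$\pi:X\to\widehat X$ with kernel $X_0$ by
\[
(\pi f)_j=\sum_{s<k_j}t^se^{-(s+1)N_j}f_j^{(s)}(0).
\]
Thus $\pi(S_je_{s+1}v)=t^sv$ for $v\in\C^{n_j}$. An operator $R$ that preserves
$X_0$ induces an operator $\widehat R$ on $\widehat X$. If $\alpha_j$ is not an
integer, then $AX_j\subset X_0$ and $m_j=k_j$. Hence in all cases
\[
\widehat T=t,\qquad\widehat A=\bigoplus_j\omega_jt^{m_j}.
\]

\subsection{Translation invariant subspaces and $*$-determinants}

Fix $\tau$ and put $d=d_\tau$,
\[
H_\tau=\bigoplus_{j\in\tau}L_2[0,\ell_j]\otimes\C^{n_j},\qquad
\Lambda_\tau(z)=\bigoplus_{j\in\tau}e^{-\ell_jz}I_{n_j}.
\]
The Laplace transform identifies $H_\tau$ with $H^2/\Lambda_\tau H^2$, where
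$H^2$ is the $\C^d$-valued Hardy space of the right half-plane. By the
Beurling--Lax theorem \cite{L}, the closed subspaces of $H_\tau$ invariant under
all $D_y$ are the spaces $M_\Theta=\Theta H^2/\Lambda_\tau H^2$. Here $\Theta$ is
a \emph{left inner divisor} of $\Lambda_\tau$: a $d\times d$ inner function such
that $\Theta^{-1}\Lambda_\tau$ is inner. It is unique up to a constant unitary
right factor. The space $M_\Theta$ is invariant under convolution with scalar
$L_1$ functions. Moreover, $g\in M_\Theta$ if and only if $\phi*g\in M_\Theta$
for all $\phi\in\cF$.

A $*$-determinant is a determinant computed with convolution as the product.
Given $Z\subset H_\tau$, extend its elements by zero to $\mathbb R_+$ and adjoin
the $d$ columns of $\bigoplus_{j\in\tau}\chi_{[\ell_j,\ell_j+1]}I_{n_j}$. Let
$\sigma(Z)$ be the largest $s$ such that the $*$-determinant of any $d$ vectors
of this enlarged set vanishes a.e.\ on $[0,s]$.

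\begin{lemma}\label{det}
Let $M_\Theta$ be the smallest translation invariant subspace containing $Z$.
Then $\det\Theta(z)=ce^{-\sigma(Z)z}$ with $|c|=1$. Consequently
$g\in M_\Theta$ if and only if $\sigma(Z\cup\{g\})=\sigma(Z)$, and
$M_\Theta=H_\tau$ if and only if $\sigma(Z)=0$.
\end{lemma}
\begin{proof}
Since $\det\Theta$ divides $\det\Lambda_\tau$, it equals $ce^{-sz}$ for some
$s\ge0$. The $*$-determinant is multilinear, is continuous on each $L_1[0,a]$,
and commutes with translation of a column. So the length of the common initial
interval of vanishing depends only on the translation invariant subspace of
$L_2(\mathbb R_+;\C^d)$ that the vectors generate.

The function $(1-e^{-z})/z$ is outer, so the enlarged set generates
$\Theta H^2$. The columns of $\Theta(z)/(z+1)$ generate the same subspace. Their
determinant $ce^{-sz}(z+1)^{-d}$ is the transform of a function whose support
begins at $s$. Thus $s=\sigma(Z)$.

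Finally, $M_\Theta\subset M_{\Theta'}$ means that $\Theta=\Theta'\Omega$ with
$\Omega$ inner. An inner function with constant determinant is a constant unitary
matrix. This gives both consequences.
\end{proof}

\section{Separation of inequivalent summands}\label{approx}

Orders with different real parts can be separated by growth alone. The difficulty
in the next lemma comes from orders with equal real parts.

\begin{lemma}\label{uniq}
Let $(\alpha_\tau,\omega_\tau)$ be finitely many distinct pairs with
$\re\alpha_\tau>0$ and $|\omega_\tau|=1$. Let $\kappa\ge0$ be an integer and let
$h_\tau\in L_\infty[0,L]$. If
\[
\sum_\tau\omega_\tau^m\int_0^Le_{\alpha_\tau m-\kappa}(x)h_\tau(x)\,dx=0
\]
for all large integers $m$, then all $h_\tau$ are zero.
\end{lemma}
\begin{proof}
Discard the zero functions and suppose that some remain. Let $b_\tau>0$ be the
right end of the support of $h_\tau$. The function
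$F_\tau(z)=\int_0^1x^zh_\tau(b_\tau x)\,dx$ is bounded and analytic for
$\re z\ge0$.

\emph{Step 1. The leading terms.} Put
\begin{gather*}
a=\min_\tau\re\alpha_\tau,\qquad
\gamma_\tau=\log\omega_\tau+\alpha_\tau(\log b_\tau+1-\log\alpha_\tau),\\
\rho=\max\{\re\gamma_\tau:\re\alpha_\tau=a\},\qquad
\psi_\tau(s)=(\gamma_\tau-\rho)s-(\alpha_\tau-a)s\log s,\\
G_\tau(s)=s^{-\kappa-1/2}e^{as\log s-\rho s}\,\omega_\tau^s
\int_0^Le_{\alpha_\tau s-\kappa}\,h_\tau\,dx .
\end{gather*}
By Stirling's formula, as $s\to\infty$ in a narrow sector about the positive
axis,
\begin{equation}\label{stir}
G_\tau(s)=(c_\tau+o(1))\,F_\tau(\alpha_\tau s-\kappa-1)\,e^{\psi_\tau(s)},
\qquad c_\tau\ne0.
\end{equation}
Label as $1,\dots,r$ the indices with $\re\alpha_\tau=a$ and
$\re\gamma_\tau=\rho$. For these, $\psi_\tau$ is purely imaginary on the positive
axis. The other $G_\tau(m)$ decay at least exponentially. The hypothesis
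therefore gives
\begin{equation}\label{lead}
G_1(m)+\dots+G_r(m)=O(e^{-c_0m}),\qquad c_0>0 .
\end{equation}

For $\tau\le r$ and $s>0$ consider the unimodular numbers
\[
\zeta_\tau(s)=e^{\psi_\tau'(s)}
=\exp\bigl(\gamma_\tau-\rho-i(1+\log s)\im\alpha_\tau\bigr),
\]
and put $Y=\prod_{\tau=2}^r(\zeta_1-\zeta_\tau)$. No factor vanishes identically.
This is clear if $\alpha_\tau\ne\alpha_1$. If $\alpha_\tau=\alpha_1$, then
$\re\gamma_\tau=\re\gamma_1$ forces $b_\tau=b_1$, and so
$\zeta_\tau/\zeta_1=\omega_\tau/\omega_1\ne1$.

Hence $Y(e^u)$ is a nonzero trigonometric polynomial in $u$. It is almost
periodic and uniformly continuous. So there are $\delta>0$ and $K>1$ such that
every interval $[y,Ky]$ with $y\ge1$ contains an interval of length $\delta y$ on
which $|Y|\ge\delta$. Call an integer $m$ \emph{good} if $|Y(m)|\ge\delta$.

\emph{Step 2. $G_1$ is small at good integers.} Let $\eps>0$ be small, let $m$ be
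large and good, and put $\nu=\lfloor\eps m\rfloor$ and
$\zeta_\tau=\zeta_\tau(m)$. The constants $C$ below do not depend on $\eps$ or
$m$. Put $g_\tau(w)=G_\tau(m+w)e^{-\psi_\tau'(m)w}$ for $\tau\le r$. Since
$\psi_\tau''(s)=O(1/|s|)$, \eqref{stir} gives
\[
|g_\tau(w)|\le Ce^{C|w|^2/m}\qquad(|w|\le\eta m)
\]
with a fixed $\eta>0$. Let $\varrho=\sqrt{\nu m}$. For small $\eps$ we have
$2(2r+1)\nu\le\varrho\le\eta m$. Let $U$ be the shift $(UG)(s)=G(s+1)$. For
$0\le l\le2r\nu$, Cauchy's formula for the $\nu$th difference of $g_\tau$ yields
\begin{equation}\label{diff}
\begin{split}
\bigl|((U-\zeta_\tau)^\nu G_\tau)(m+l)\bigr|
&=\biggl|\frac{\nu!}{2\pi i}\oint_{|w|=\varrho}
\frac{g_\tau(w)\,dw}{(w-l)\cdots(w-l-\nu)}\biggr|\\
&\le Ce^{C\nu}\nu!\,(2/\varrho)^\nu\le(C\sqrt\eps)^\nu .
\end{split}
\end{equation}

Let $P(z)=Y(m)^{-1}\prod_{\tau=2}^r(z-\zeta_\tau)$, so that $P(\zeta_1)=1$.
Expand $1=(P+(1-P))^{2\nu}$ by the binomial formula. Let $\Pi_1$ be the sum of
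the terms in which $1-P$ has exponent at least $\nu$, and let $\Pi_2$ be the sum
of the others. Then
\[
\Pi_1=W_1(z)(z-\zeta_1)^\nu,\qquad
\Pi_2=W_\tau(z)(z-\zeta_\tau)^\nu\quad(2\le\tau\le r).
\]
The polynomials $\Pi_2$ and $W_\tau$ have degree at most $2r\nu$. Since $m$ is
good, the moduli of their coefficients have sum at most $C^\nu$. Evaluate the
identity
\[
G_1=\Pi_1(U)G_1-\sum_{\tau=2}^r\Pi_2(U)G_\tau+\Pi_2(U)\sum_{\tau=1}^rG_\tau
\]
at $m$. By \eqref{lead} and \eqref{diff},
$|G_1(m)|\le(C\sqrt\eps)^\nu+C^\nu e^{-c_0m}$. Fixing a small $\eps$ and using
\eqref{stir}, we obtain $c>0$ such that
\begin{equation}\label{small}
|F_1(\alpha_1m-\kappa-1)|\le e^{-cm}\qquad\text{for all large good }m.
\end{equation}

\emph{Step 3. Propagation of smallness.} Take a new $\eps<\delta/2$, a large $y$,
and $\nu=\lfloor\eps y\rfloor$ consecutive good integers $m$ in $[y,Ky]$. Let
$z_1,\dots,z_\nu$ be the corresponding points $\alpha_1m-\kappa-1$. The points
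$z_l/y$ lie in a fixed compact subset of the open right half-plane. Let
$\mathcal B$ be the Blaschke product with zeros $z_1,\dots,z_\nu$, and let
$\mathcal B_l$ be this product with the $l$th factor omitted. Then
$|\mathcal B(y)|\le\vartheta^\nu$ with a fixed $\vartheta<1$, and
\[
|\mathcal B_l(z_l)|\ge(l-1)!\,(\nu-l)!\,(Cy)^{1-\nu}\ge(\eps/C')^\nu ,
\]
where $C'$ is independent of $\eps$ and $y$. Put
$\Psi=\sum_lF_1(z_l)\mathcal B_l/\mathcal B_l(z_l)$. By \eqref{small},
\[
\|\Psi\|_\infty\le\nu(C'/\eps)^\nu e^{-cy}\le e^{-cy/2}
\]
if $\eps$ is fixed small enough and $y$ is large. Since $\mathcal B$ divides
$F_1-\Psi$,
\[
|F_1(y)|\le\|\Psi\|_\infty+\vartheta^\nu\|F_1-\Psi\|_\infty=O(e^{-c'y}),
\qquad c'>0.
\]
Thus $e^{c'z}F_1(z)$ has exponential type in the half-plane and is bounded on the
imaginary axis and on the positive axis. By the Phragm\'en--Lindel\"of principle
it is bounded in the half-plane. The Paley--Wiener theorem now gives
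$h_1(b_1x)=0$ for a.e.\ $x\in(e^{-c'},1)$. This contradicts the choice of $b_1$.
\end{proof}

\begin{theorem}\label{ideal}
For every class $\tau$ and every $\phi\in\cF$, the operator $\Phi_\tau(\phi)$ is
a norm limit of polynomials in $A$.
\end{theorem}
\begin{proof}
Let $\kappa=q+\max_jk_j$, and give $\mathcal W=J^\kappa L_1[0,L]$ the norm
$\|\partial^\kappa u\|_{L_1}$. The map $u\mapsto e^{N_j\theta}u$ is bounded from
$\mathcal W$ to the matrices over $W_{1,0}^{k_j}$. By Young's inequality,
$(u_\tau)\mapsto\sum_\tau\Phi_\tau(u_\tau)$ is a bounded map from
$\bigoplus_\tau\mathcal W$ to the bounded operators on $X$. By \eqref{powers} it
takes $(\omega_\tau^me_{\alpha_\tau m})_\tau$ to $A^m$. By Lemma \ref{uniq} and
the Hahn--Banach theorem, these vectors, with $m$ large, span a dense subspace of
$\bigoplus_\tau\mathcal W$. It remains to note that $\cF\subset\mathcal W$.
\end{proof}

\section{The operator $A$}\label{main}
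\subsection{The commutant $\{A\}'$}

\begin{theorem}\label{comm}
A bounded operator $R=(R_{ij})$ on $X$ commutes with $A$ if and only if
$R_{ij}=0$ for $i\not\sim j$ and
\begin{equation}\label{block}
R_{ij}f=S_i(u_{ij}*S_j^{-1}f)\qquad\text{for }i\sim j,
\end{equation}
where $u_{ij}$ is an $n_i\times n_j$ matrix over $\cD_{\ell_i}$ that vanishes for
$x<(\ell_i-\ell_j)_+$.

If $n_i=n_j=1$ and $k_j\ge1$, such a block is bounded if and only if
$v=Ju_{ij}$ lies in $W_p^{k_i}[0,\ell_i]$ and $v^{(s)}(0)=0$ for
$0\le s<k_i-k_j$.
\end{theorem}
\begin{proof}
The support condition makes \eqref{block} well defined, and \eqref{powers} gives
sufficiency. Let $R\in\{A\}'$. By Theorem \ref{ideal}, $R$ commutes with all
$\Phi_\tau(\phi)$, $\phi\in\cF$. So $RX_0\subset X_0$ by Lemma \ref{unit}. If
$u\in\cD$ and $\Phi_\tau(u)$ is bounded, then the commutators satisfy
\[
\Phi(\phi)[R,\Phi_\tau(u)]=[R,\Phi_\tau(\phi*u)]=0\qquad(\phi\in\cF).
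\]
Hence $R$ commutes with $\Phi_\tau(u)$. In particular it commutes with $T$ and
with $P_\tau=\Phi_\tau(e_0)$, so $R_{ij}=0$ for $i\not\sim j$.

Let $i\sim j$. The operator $\widetilde R=S_i^{-1}R_{ij}S_j$ is defined on
$S_j^{-1}X_j$, which contains the constants and the vectors with entries in
$\cF$. It commutes with convolution by every $\phi\in\cF$. Put
$u=\partial\widetilde R(e_1I)$, where $\widetilde R$ acts on the columns. Then
\[
\widetilde R(\phi I)=\widetilde R(\phi'*e_1I)=u*\phi .
\]
Taking $\phi$ that vanish on $[0,\ell_j]$ gives the support condition. For
$g\in S_j^{-1}X_j$ we get
$\phi*\widetilde Rg=\widetilde R(\phi*g)=\phi*u*g$ for all $\phi$. This proves
\eqref{block}.

Suppose that $n_i=n_j=1$ and $k_j\ge1$. If the block is bounded, then
$v=R_{ij}e_1\in W_p^{k_i}$ and $J^{k_j}v=R_{ij}e_{k_j+1}\in W_{p,0}^{k_i}$. This
gives the stated conditions. Conversely, under these conditions
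$v=\sum c_se_{s+1}+v_0$ with $(k_i-k_j)_+\le s<k_i$ and $v_0\in W_{p,0}^{k_i}$.
Extend $f$ to a longer interval if necessary. Then
$u_{ij}*f=\sum c_sJ^sf+f(0)v_0+v_0*f'$, and each term is bounded from
$W_p^{k_j}$ to $W_p^{k_i}$.
\end{proof}

We next determine the algebra $\mathfrak A=\{\widehat R:R\in\{A\}'\}$. For a
matrix or an operator $G$ in position $(i,j)$ put $\ad G=N_iG-GN_j$. The map
$\ad$ is nilpotent.

Let $\ell=\frac12\min_j\ell_j$. Fix $\chi\in C_c^\infty(-\ell/2,\ell/2)$ equal to
$1$ near $0$, and put $\cL u(z)=\langle u,\chi(x)e^{-zx}\rangle$. We let
$z\to+\infty$. The function $\cL u$ grows at most polynomially, and it decays
exponentially if $u$ vanishes near $0$. Since $\chi(x+y)=\chi(x)\chi(y)$ near the
origin,
\begin{equation}\label{mult}
\cL(u*v)=\cL u\,\cL v+O(e^{-cz})
\end{equation}
for some $c>0$. For fixed $u$ this holds uniformly for $v$ in bounded subsets of
$L_1$.

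\begin{lemma}\label{symbol}
If the block \eqref{block} is bounded, then
$\ad^s\cL u_{ij}(z)=O(z^{k_j-k_i-s})$ for every $s\ge0$.
\end{lemma}
\begin{proof}
Write $R=R_{ij}$ and $u=u_{ij}$. The restriction of $Rf$ to $[0,a]$ depends only
on the restriction of $f$ to $[0,a]$. Hence, for $0\le y<\ell$, the operator
$D_y^{-1}RD_y$ is bounded from $W_{p,0}^{k_j}[0,\ell]$ to
$W_{p,0}^{k_i}[0,\ell]$; we suppress the factors $\C^{n_i}$ and $\C^{n_j}$.

On distributions we have $RJe^{N_j}=Je^{N_i}R$, that is,
$\partial R-R\partial=\partial(1-e^{-\ad})R$. Differentiation in $y$ therefore
gives the finite expansion
\[
D_y^{-1}RD_y=\sum_s\frac{y^s}{s!}\,\partial^s(1-e^{-\ad})^sR .
\]
Each coefficient of this polynomial is a linear combination of its values, so it
is bounded between the same spaces. Also $1-e^{-\ad}$ equals $\ad$ times an
invertible polynomial in $\ad$. Thus $\ad^sR$, which is the block \eqref{block}
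with kernel $\ad^su$, is bounded from $W_{p,0}^{k_j}[0,\ell]$ to
$W_{p,0}^{k_i+s}[0,\ell]$.

Let $f_z(x)=e_{k_j+1}(x)e^{-zx}$. By scaling, the columns of $S_jf_z$ have norm
$O(z^{-1/p})$ in $W_{p,0}^{k_j}$. For $g\in W_{p,0}^k$, moving $S_i^{-1}$ onto
the test function gives
\begin{equation}\label{test}
|\cL(S_i^{-1}g)(z)|\le C\int_0^\ell|g(x)|e^{-zx/2}\,dx
\le Cz^{-k-1+1/p}\|g^{(k)}\|_{L_p}.
\end{equation}
Apply this to the columns of $g=(\ad^sR)S_jf_z$ with $k=k_i+s$. We get
$\cL(\ad^su*f_z)(z)=O(z^{-k_i-s-1})$. Since $\cL f_z(z)\sim(2z)^{-k_j-1}$, the
lemma follows from \eqref{mult}.
\end{proof}

\begin{proposition}\label{jets}
The algebra $\mathfrak A$ is spanned by the operators with a single nonzero block
$t^mG$ in a position $(i,j)$, where $G$ is a constant matrix and
\[
i\sim j,\qquad\ell_i\le\ell_j,\qquad m\ge(k_i-k_j)_+,\qquad
\ad^{\,m+k_j-k_i+1}G=0 .
\]
\end{proposition}
\begin{proof}
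The block \eqref{block} with kernel $e_mG$ equals
\[
\sum_s\frac1{s!}(\ad^sG)\,e^{mN_j}\theta^sJ^m .
\]
Under the stated conditions only $s\le m+k_j-k_i$ occur. So the block is bounded,
and it induces $t^mG$.

Conversely, let $R\in\{A\}'$, $i\sim j$ and $k_i,k_j\ge1$. Since $\widehat R$
commutes with $t$, we have $\widehat R_{ij}=\sum_{m<k_i}t^mG_m$, where
\[
S_iJu_{ij}=R_{ij}S_j(e_1I)=\sum_{m<k_i}S_ie_{m+1}G_m+g,\qquad
g\in W_{p,0}^{k_i}.
\]
As $g(x)=o(x^{k_i-1})$, the first inequality in \eqref{test} gives
\begin{equation}\label{expand}
\cL u_{ij}(z)=\sum_{m<k_i}G_mz^{-m}+o(z^{1-k_i}).
\end{equation}
If $\ell_i>\ell_j$, the left side decays exponentially, so all $G_m$ are zero.
Otherwise Lemma \ref{symbol} gives $\ad^sG_m=0$ whenever $s\ge0$ and
$s>m+k_j-k_i$. The case $s=0$ shows that $G_m=0$ for $m<k_i-k_j$.
\end{proof}

\subsection{The double commutant $\{A\}''$}

\begin{theorem}\label{bicomm}
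The algebra $\{A\}''$ consists of the bounded operators of the form
$\sum_\tau\Phi_\tau(u_\tau)$ with $u_\tau\in\cD$. If $k_j\ge1$, then $\Phi_j(u)$
is bounded if and only if $(x\partial)^sJu\in W_p^{k_j}[0,\ell_j]$ for
$0\le s<n_j$.
\end{theorem}
\begin{proof}
The proof of Theorem \ref{comm} shows that such operators lie in $\{A\}''$.
Conversely, let $R\in\{A\}''$. Then $R$ has the form \eqref{block}. It commutes
with every single block that has kernel $\phi G$ and position $(i,j)$, where
$\phi\in\cF$, $G$ is any constant matrix, $i\sim j$ and $\ell_i\le\ell_j$. The
blocks with $i=j$ show that $R$ is block diagonal and that each $u_{jj}$ is
scalar. The others show that $u_{ii}=u_{jj}$ on $(-\infty,\ell_i)$. Take for
$u_\tau$ the kernel of a summand in $\tau$ with the largest $\ell_j$, extended to
an element of $\cD$.

The operator $\Phi_j(u)$ is convolution with $\sum_{s<n_j}N_j^s\theta^su/s!$. The
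matrices $N_j^s$ are linearly independent, and $J\theta^s=(x\partial)^sJ$. So the
last claim follows from the scalar case of Theorem \ref{comm}.
\end{proof}

\subsection{The algebra $\Alg A$}

\begin{theorem}\label{alg}
We have $\Alg A=\{R\in\{A\}'':\widehat R\in\C[\widehat A]\}$. Moreover,
\[
\dim\bigl(\{A\}''/\Alg A\bigr)
=\sum_\tau\max_{j\in\tau}k_j-\max_{j:\,k_j\ge1}\lceil k_j/m_j\rceil ,
\]
where a maximum over the empty set is $0$.
\end{theorem}
\begin{proof}
The map $R\mapsto\widehat R$ is weakly continuous, which gives the inclusion
``$\subset$''. For the opposite inclusion, subtract a polynomial in $A$. We may
then assume that $R=\sum\Phi_\tau(u_\tau)$ maps $X$ into $X_0$. By Lemma
\ref{unit}, $R$ is the strong limit of the operators
\[
\Phi(\phi_\eps)R=\sum_\tau\Phi_\tau(\phi_\eps*u_\tau).
\]
These lie in $\Alg A$ by Theorem \ref{ideal}.

Let $R\in\{A\}''$. By \eqref{expand}, the coefficients $G_m$ of
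$\widehat R_{jj}$ are scalars that depend only on $m$ and on the class of $j$.
Every choice of these scalars occurs, because $T^mP_\tau\in\{A\}''$. So the image
of $\{A\}''$ in $\mathfrak A$ has dimension $\sum_\tau\max_{j\in\tau}k_j$. The
dimension of $\C[\widehat A]$ is the nilpotency index of $\widehat A$, which is
the second term of the formula.
\end{proof}

\begin{remark}
Take scalar coefficients with $r$ distinct arguments, one real order $\alpha$ and
one index $k\ge1$. Then the formula gives the value
$rk-1-\lfloor(k-1)/\alpha\rfloor$ found in \cite[Subsection 4.3]{DM}.
\end{remark}

\subsection{Invariant subspaces}

For a left inner divisor $\Theta$ of $\Lambda_\tau$ put
\[
X_\tau(\Theta)=\{f\in X_\tau:Qf\in M_\Theta\}.
\]
If all $B_j$ are scalars, then $Q=J$.

\begin{theorem}\label{lat}
A subspace $E$ belongs to $\Lat A$ if and only if
\begin{equation}\label{E}
E=\pi^{-1}(V)\cap\bigoplus_\tau X_\tau(\Theta_\tau),
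\end{equation}
where $V\in\Lat\widehat A$ and each $\Theta_\tau$ is a left inner divisor of
$\Lambda_\tau$. The space $M_{\Theta_\tau}$ is uniquely determined by $E$: it is
the smallest translation invariant subspace containing $QP_\tau E$. One may take
$V=\pi E$.
\end{theorem}
\begin{proof}
On $X_\tau$ we have $QA=\omega_\tau J^{\alpha_\tau}Q$. So every subspace
\eqref{E} is closed and invariant.

Let $E\in\Lat A$. Let $M_{\Theta_\tau}$ be the translation invariant subspace
generated by $QP_\tau E$, and put $E^c=\bigoplus_\tau X_\tau(\Theta_\tau)$. Then
$E\subset E^c$. For $\phi\in\cF$ the map $K_\phi g=S(\phi*g)$ is bounded from
$H_\tau$ to $X_\tau\cap X_0$. For $f\in E$, Theorem \ref{ideal} gives
\[
K_\phi D_yQf_\tau=\Phi_\tau(D_yJ^q\phi)f\in E .
\]
Hence $K_\phi M_{\Theta_\tau}\subset E$. It follows that
\[
\Phi(\phi)f=\sum_\tau K_{\partial^q\phi}\,Qf_\tau\in E\qquad(f\in E^c).
\]
By Lemma \ref{unit}, $E^c\cap X_0\subset E$. If $f\in E^c$ and $\pi f=\pi g$ for
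some $g\in E$, then $f-g\in E^c\cap X_0$, and so $f\in E$. This proves \eqref{E}
with $V=\pi E$.

Suppose that \eqref{E} also holds with divisors $\Theta'_\tau$. Clearly
$M_{\Theta_\tau}\subset M_{\Theta'_\tau}$. If $g\in M_{\Theta'_\tau}$, then
$K_\phi g\in E$, and so $(J^q\phi)*g=QK_\phi g\in M_{\Theta_\tau}$ for all
$\phi\in\cF$. Since $J^q\cF=\cF$, we get $g\in M_{\Theta_\tau}$.
\end{proof}

The lattice of the nilpotent matrix $\widehat A$ is described in \cite{BF}. If
all $d_\tau=1$, then $\Theta_\tau=e^{-a_\tau z}$. For one real order this is the
case treated in \cite[Subsection 4.4]{DM}.

For $F\subset X$ put $\sigma_\tau(F)=\sigma(QP_\tau F)$. The next result
describes invariant subspaces directly in terms of generators.

\begin{theorem}\label{member}
Let $F\subset X$ and $g\in X$. Then $g\in[F]$ if and only if
\begin{itemize}
\item[(i)] $\pi g$ is a linear combination of the vectors $\widehat A^m\pi f$
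with $f\in F$, $m\ge0$;
\item[(ii)] $\sigma_\tau(F\cup\{g\})=\sigma_\tau(F)$ for every class $\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{lat}, $[F]$ is the subspace \eqref{E} in which $V$ is generated
by $\pi F$ and $M_{\Theta_\tau}$ is generated by $QP_\tau F$. Apply Lemma
\ref{det}.
\end{proof}

\subsection{Hyperinvariant subspaces}

\begin{theorem}\label{hyp}
The lattice $\Hyplat A$ consists of the subspaces
\[
\{f\in\pi^{-1}(V):\ f_j=0\text{ a.e.\ on }[0,a_j]\text{ for all }j\},
\]
where $V$ is invariant under the algebra $\mathfrak A$ of Proposition \ref{jets}
and
\begin{equation}\label{a}
0\le a_j\le\ell_j,\qquad a_i\le a_j+(\ell_i-\ell_j)_+\quad\text{for }i\sim j.
\end{equation}
If all $n_j=1$, the admissible $V$ are the spaces
$\bigoplus_jt^{r_j}\C[t]/t^{k_j}$ with $0\le r_j\le k_j$ and
\[
r_i\le r_j+(k_i-k_j)_+\qquad\text{whenever }i\sim j\text{ and }\ell_i\le\ell_j .
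\]
\end{theorem}
\begin{proof}
The operators $S^{\pm1}$ and $J^{\pm1}$ preserve vanishing on $(-\infty,a)$. So
the support condition in Theorem \ref{comm} shows that the listed subspaces are
hyperinvariant.

Conversely, let $E\in\Hyplat A$ and write it as \eqref{E} with $V=\pi E$. Then
$V$ is $\mathfrak A$-invariant. Let $i,j\in\tau$ and $y=(\ell_i-\ell_j)_+$. For
any constant matrix $G$, the block with kernel $(D_y\phi_\eps)G$ in position
$(i,j)$ belongs to $\{A\}'$. Hence $M_{\Theta_\tau}$ is invariant under
convolution with this kernel. Letting $\eps\to0$, we see that it is invariant
under the block $D_y\otimes G$.

Taking $i=j$ and using the scalar Beurling--Lax theorem, we get
$M_{\Theta_\tau}=\bigoplus_{j\in\tau}L_2[a_j,\ell_j]\otimes\C^{n_j}$. Taking
$i\ne j$, we get \eqref{a}. Also $Qf_j$ vanishes on $[0,a_j]$ exactly when $f_j$
does.

If all $n_j=1$, then $\ad=0$. So $\mathfrak A$ contains the coordinate
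projections and $t$, and the last claim follows from Proposition \ref{jets}.
\end{proof}

\begin{remark}
This also corrects the list in \cite[Subsection 4.5]{DM} for coefficients with
equal arguments. For $\lambda_1=\lambda_2$ and $k\ge2$ that list includes direct
sums of two different subspaces. Such a sum is not invariant under the
interchange of coordinates, which commutes with $A$.
\end{remark}

\subsection{Cyclic subspaces}

\begin{theorem}\label{cyc}
A set $F\subset X$ is cyclic for $A$ if and only if
\begin{itemize}
\item[(i)] the vectors $(f_j^{(s)}(0))_{1\le j\le n,\ 0\le s<m_j}$, $f\in F$,
span a space of dimension $\sum_jn_jm_j$;
\item[(ii)] for every $\tau$ and every $\eps>0$, some $d_\tau$ vectors of
$QP_\tau F$ have a $*$-determinant that is not zero a.e.\ on $[0,\eps]$.
\end{itemize}
If $k_j\ge1$ for all $j\in\tau$, then {\rm(i)} implies {\rm(ii)} for this $\tau$.
Moreover,
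\[
\mu_A=\disc A=\max\Bigl\{\sum_jn_jm_j,\ \max_\tau d_\tau\Bigr\}.
\]
\end{theorem}
\begin{proof}
A set is cyclic for a nilpotent matrix exactly when it spans the space modulo the
range. So (i) says that $\pi F$ is cyclic for $\widehat A$. The columns adjoined
in the definition of $\sigma$ vanish near $0$, so (ii) says that
$\sigma_\tau(F)=0$. The criterion now follows from Theorem \ref{lat} and Lemma
\ref{det}.

Let $k_j\ge1$ on $\tau$. By (i) there are $d_\tau$ vectors $f\in F$ whose values
$f_\tau(0)$ are linearly independent. By \eqref{Q},
\[
Qf_j=e_{q+1}\bigl(e^{-N_j}f_j(0)+o(1)\bigr)\qquad(x\to0).
\]
So their $*$-determinant is $(c+o(1))e_{d_\tau(q+1)}$ with $c\ne0$, and (ii)
holds.

Let $\mu$ be the stated maximum. Applying the criterion to a basis of a cyclic
subspace gives $\mu_A\ge\mu$. Now let $E$ be a closed cyclic subspace. A
$\mu$-tuple from $E$ is cyclic if countably many determinants are nonzero: the
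one in (i), formed from its first $\sum n_jm_j$ members, and those in (ii),
formed from its first $d_\tau$ members with $\eps=1,\frac12,\frac13,\dots$. Each
is a continuous polynomial map on $E^\mu$, and it is nonzero because $E$ is
cyclic. Its zero set is therefore nowhere dense. By Baire's theorem a cyclic
$\mu$-tuple exists in $E$. Thus $\mu_A\le\disc A\le\mu$.
\end{proof}

\subsection{Similarity and quasisimilarity}

Two operators are quasisimilar if they are intertwined in both directions by
bounded injective operators with dense ranges.

\begin{theorem}\label{class}
Let $A$ and $A'$ be operators \eqref{A} with the same $p$, whose matrix
coefficients are Jordan cells.
\begin{itemize}
\item[(1)] They are similar if and only if their lists $(k_j,\alpha_j,B_j)$
coincide up to order.
\item[(2)] They are quasisimilar if and only if their lists coincide up to order
after each entry $(0,\alpha_j,B_j)$ is replaced by $n_j$ copies of
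$(0,\alpha_j,\lambda_j)$.
\end{itemize}
\end{theorem}
\begin{proof}
Sufficiency in (1) is clear. For (2), let $k_j=0$. The operators $J^qS_j^{-1}$
and $S_jJ^q$ are bounded and injective on $X_j$, and their ranges contain all
vectors with entries in $\cF$. They intertwine
$J^{\alpha_j}\otimes e^{\alpha_jN_j}$ and $J^{\alpha_j}\otimes I$ in the two
directions.

For necessity, let $R:X\to X'$ and $R':X'\to X$ be intertwining operators with
dense ranges. They are corners of operators commuting with $A\oplus A'$, so the
preceding results apply to them. By Theorem \ref{comm} we may assume that all
summands belong to one class.

\emph{Summands with $k_j\ge1$.} The maps $\widehat R$ and $\widehat{R'}$ are
onto. Reducing them modulo $t$ gives surjective matrices $G$ and $G'$ in opposite
directions, so both are invertible. By Proposition \ref{jets}, their $(i,j)$
blocks vanish unless $\ell_i\le\ell_j$ and $k_i\le k_j$, and these blocks are
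annihilated by $\ad$ if $k_i=k_j$.

Group the summands by the pairs $(\ell_j,k_j)$, ordered lexicographically. Then
$G$ and $G'$ are block triangular. The diagonal blocks of $GG'$ and $G'G$ are
invertible, and they are products of diagonal blocks of $G$ and $G'$. So the
diagonal blocks of $G$ are invertible. They intertwine the corresponding sums of
the cells $N_j$. Hence the entries with $k_j\ge1$ are the same in both lists.

\emph{Dimensions.} For $a\ge0$ let $X^a$ be the closed span of the spaces
$\Phi(\phi)X$, where $\phi\in\cF$ vanishes on $[0,a]$. Since
$\Phi(\phi')S(e_1v)=S(\phi v)$, this is the space of all $f\in X_0$ vanishing on
$[0,a]$. By translation and differentiation, $A|X^a$ is similar to an operator of
our kind with all indices zero and with lengths $\ell_j-a$, $\ell_j>a$. By
Theorem \ref{cyc} its multiplicity is $\sum_{\ell_j>a}n_j$.

The operators $R$ and $R'$ intertwine the $\Phi(\phi)$, so they map $X^a$ and
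$X'^a$ onto dense subsets of each other. The multiplicities therefore agree for
every $a$. Together with the previous step, this proves (2).

\emph{Summands with $k_j=0$.} Suppose that $R'=R^{-1}$. By Lemma \ref{symbol} the
matrices $(z^{k_i-k_j}\cL u_{ij}(z))$ of $R$ and of $R'$ are bounded as
$z\to+\infty$. Pass to limits along a common sequence. By \eqref{mult} the two
limits are mutually inverse. Their blocks vanish for $\ell_i>\ell_j$, and by
Lemma \ref{symbol} all their blocks are annihilated by $\ad$. Hence, for each
$a>0$, the matrices $\bigoplus_{\ell_j=a}N_j$ for $A$ and for $A'$ are similar.
The cells with $k_j\ge1$ have already been matched, so the remaining cells match
too. This proves (1).
\end{proof}

\begin{corollary}
For nonsingular matrices $B$ and $B'$, the operators $J_k^\alpha\otimes B$ and
$J_k^\alpha\otimes B'$ are similar if and only if $B$ and $B'$ are similar. For
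$k\ge1$ the same condition characterizes quasisimilarity. For $k=0$ they are
quasisimilar if and only if $B$ and $B'$ have the same characteristic polynomial.
\end{corollary}

\end{document}
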